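\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MA}{\mathrm{MA}}
\newcommand{\NPr}{\mathrm{NPr}}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\can}{{}^{\omega}2}
\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^{\frown}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\stage}[1]{\medskip\noindent\underline{Stage #1}:}

\begin{document}

\title{Large squares in Borel sets from finite colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}
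\subjclass[2020]{Primary: 03E05, 03E15; Secondary: 03E35, 03E50, 03C75}
\keywords{Borel set, perfect square, Martin's axiom, $\sigma$-linked forcing}

\begin{abstract}
We give a short proof of Shelah's theorem that, under
$\MA+2^{\aleph_0}>\aleph_{\omega_1}$, for every $\alpha<\omega_1$ some
$F_\sigma$ subset of the plane contains an $\aleph_\alpha$-square and no
perfect square. The forcing conditions are arbitrary colourings of the pairs
from a finite set of reals, and perfect squares are excluded by one
application of Baire category to a minimal counterexample.

The same construction gives the sharp form of the theorem, for all cardinals
below $\lambda_{\omega_1}(\aleph_0)$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent\S0\quad Introduction
\begin{enumerate}
\item[] [The theorem, the earlier proofs, what is changed here, and notation.]
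\end{enumerate}

\noindent\S1\quad Descents and the Borel sets
\begin{enumerate}
\item[] [A descent is a certain labelling of finite tuples (\ref{descent}).
We write one down on each cardinal below $\aleph_{\omega_1}$ (\ref{aleph}) and
turn any descent into an $F_\sigma$ set (\ref{main}). This completes the proof
of the main theorem (\ref{mainMA}).]
\end{enumerate}

\noindent\S2\quad The rank and the exact bound
\begin{enumerate}
\item[] [A model of countable rank gives a descent (\ref{rankdescent}), and
when there is no such model large squares give perfect ones (\ref{perfect}).
We deduce the exact result under $\MA$ (\ref{exact}) and the version for
c.c.c.\ extensions (\ref{ccc}).]
\end{enumerate}

\noindent\S3\quad The model theoretic condition
\begin{enumerate}
\item[] [We check that the same cardinals are characterized by models of
sentences of $L_{\omega_1,\omega}$ (\ref{models}).]
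\end{enumerate}

\section{Introduction}

Our subject is the main result of Shelah \cite{Sh522}:
\begin{enumerate}
\item[$(*)_1$] if $\MA$ holds and $2^{\aleph_0}>\aleph_{\omega_1}$, then for
each $\alpha<\omega_1$ some $F_\sigma$ subset of $\can\times\can$ contains an
$\aleph_\alpha$-square and no perfect square.
\end{enumerate}
The hypothesis is consistent \cite{ST71}, hence so is the conclusion.
Shelah also determined how far one can go. From a rank on models he defined a
cardinal $\lambda_{\omega_1}=\lambda_{\omega_1}(\aleph_0)\ge\aleph_{\omega_1}$
(see \ref{rank} below) and proved:
\begin{enumerate}
\item[$(*)_2$] under $\MA$, for $\lambda<2^{\aleph_0}$, a Borel set with a
$\lambda$-square and no perfect square exists exactly when
$\lambda<\lambda_{\omega_1}$;
\item[$(*)_3$] for $\lambda<\lambda_{\omega_1}$ such a set can be added by
c.c.c.\ forcing, with the continuum as large as desired, so that it has no
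square of size $((\lambda^{\aleph_0})^{\mathbf V})^+$.
\end{enumerate}
These are Theorems 1.15 and 1.13 of \cite{Sh522}. We prove all three
statements, using no result of that paper.

The difficulty is that a planar set speaks only about pairs, while the reason
for $\aleph_\alpha$ being small involves tuples of all finite lengths. We know
two earlier ways to overcome it. In \cite{Sh522} a forcing condition is an
object subject to ten clauses. It approximates the reals, a colouring of their
pairs, a sequence of trees, and a function attaching ranks and witnesses to
configurations in these trees. The clauses have to be restored after each
amalgamation, and perfect squares are excluded by an analysis of names together
with absoluteness. Kubi\'s and Shelah \cite{KS03} first build a universal
ranked tree from finite templates and then force a large square into the set it
defines. They obtain more, since their set is constructed in ZFC and is
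universal for its rank. Ros{\l}anowski and Shelah \cite{RS19} give a detailed
account of the rank and adapt the first construction to a problem on
translations. For $\aleph_1$ alone there is a short ZFC example, due to
Kubi\'s and Vejnar \cite{KV12}.

The proof of $(*)_1$ given here is the content of \S1. It differs from the
earlier ones in three respects.
\begin{enumerate}[(A)]
\item The reals are fixed in advance and \emph{every} finite colouring of their
pairs is a condition. There are no trees and no rank clauses. The one demand is
on the order: a tuple that uses only old colours must be a copy of an old
tuple. Two conditions are amalgamated by taking their union and using one new
colour.
\item The Borel set is just the union of the diagonal and the closures of the
colour classes. It is not given a rank. A perfect square is refuted directly by
Baire category, with no use of names or absoluteness.
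\item The rank on models, and the induction on cardinals that estimates it, are
replaced by an explicit labelling of tuples of ordinals.
\end{enumerate}

Several ideas are inherited. Colouring pairs generically, using fresh colours
across an amalgamation, and letting a coloured configuration remember an
ordinal and a distinguished coordinate all come from \cite{Sh522}; Definition
\ref{descent} isolates what is needed from the rank and its witnesses. The
stepping down in \ref{aleph} is the classical device of Sierpi\'nski and
Kuratowski \cite{Ku51}, which also underlies \cite[1.7]{Sh522}. Sections 2 and
3 are not needed for $(*)_1$. The arguments in them that complement the
construction (\ref{fusion}, \ref{perfect}, the Cohen real argument in
\ref{ccc}, and \ref{models}) are in substance those of
\cite[1.12, 1.16, 2.1]{Sh522}, and are included to make the sharp statements
self-contained. We do not treat the parts of \cite{Sh522} on $\kappa$-Souslin
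sets, on individual values of the rank, or on rectangles.

\subsection{Notation}
A \emph{$\lambda$-square} is a set $A\times A$ with $|A|=\lambda$. A
\emph{perfect square} is a set $\cP\times\cP$ with $\cP$ nonempty and perfect.
We work in $\can$, which is homeomorphic to a compact set of real numbers, so
the examples also live in $\mathbb R^2$. The letter $\lambda$ denotes an
infinite cardinal.

A \emph{tuple} is a nonempty finite sequence
$\bar a=\langle a_0,\dots,a_{k-1}\rangle$ \emph{without repetitions}. We write
$\bar a[i/b]$ for the sequence obtained by putting $b$ in place of $a_i$.

In forcing, $p\le q$ means that $q$ is stronger. A forcing is
\emph{$\sigma$-linked} if it is a countable union of sets of pairwise
compatible conditions; such a forcing is c.c.c. The forcing that adds $\mu$
Cohen reals is $\bbC_\mu$.

\section{Descents and the Borel sets}

\begin{definition}\label{descent}
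A \emph{descent} on a set $X$ is a function $t$ with countable range which
assigns to each tuple $\bar a$ from $X$ a triple
\[
t(\bar a)=\bigl(\rho(\bar a),\,i(\bar a),\,d(\bar a)\bigr).
\]
Here $\rho(\bar a)$ is an ordinal, $i(\bar a)$ is less than the length of
$\bar a$, $d(\bar a)$ is arbitrary, and we require:
\begin{enumerate}
\item[$\boxtimes$] if $i=i(\bar a)$, $b\in X$ does not occur in $\bar a$, and
$t(\bar a[i/b])=t(\bar a)$, then
$\rho(\bar a\conc\langle b\rangle)<\rho(\bar a)$.
\end{enumerate}
\end{definition}

Whether $X$ carries a descent depends only on $|X|$. The third component will
not be needed before \S2.

\begin{claim}\label{aleph}
Every $\lambda<\aleph_{\omega_1}$ carries a descent.
\end{claim}

\begin{proof}
For each $\beta<\lambda$, finite or infinite, fix a bijection
$e_\beta:\beta\to|\beta|$. Given a tuple $\bar a$ from $\lambda$, repeat the
following step as long as two or more entries remain:
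\begin{quote}
erase the largest entry $\beta$, and apply $e_\beta$ to all the other entries,
leaving them in their places.
\end{quote}
The entries stay distinct. In the end one ordinal $\delta$ is left, in some
place $i$. Put $t(\bar a)=(|\delta|,i,0)$. The range of $t$ is countable,
because there are only countably many cardinals below $\lambda$.

Let $\bar a,i,b$ be as in $\boxtimes$, with $\bar a$ of length $k$. Run the
procedure on $\bar a$, on $\bar a[i/b]$ and on $\bar a\conc\langle b\rangle$
side by side. In the first two runs place $i$ survives, so it never holds the
largest entry when a step is made. By induction, then, these two runs agree
outside place $i$ and erase the same ordinal at each step. That ordinal is also
the largest entry of the third run, whose entries are those of the first two
taken together. So after $k-1$ steps the third run consists of the final
ordinals $\delta\ne\delta'$ of the first two, and
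$|\delta|=|\delta'|=\rho(\bar a)$. Its last step leaves an ordinal below
$\rho(\bar a)$. Hence $\rho(\bar a\conc\langle b\rangle)<\rho(\bar a)$.
\end{proof}

\begin{theorem}\label{main}
Let $t$ be a descent on a set $X\subseteq\can$ of cardinality $\lambda$. There
are a $\sigma$-linked forcing $\bbQ$ of cardinality $\lambda$ and $\lambda$
dense subsets of $\bbQ$ such that every filter meeting them determines an
$F_\sigma$ set $B\supseteq X\times X$ which contains no perfect square.
\end{theorem}

\begin{proof}\leavevmode

\stage{A} \emph{The forcing.}
A condition is a triple $p=(u^p,n^p,c^p)$ where $u^p\subseteq X$ is finite,
$n^p<\omega$, the restrictions $x\rest n^p$ for $x\in u^p$ are distinct, and
$c^p$ is any function from $[u^p]^2$ to $n^p$.

A \emph{$p$-tuple} is a tuple from $u^p$ of length at least two. Its
\emph{colours} are the values of $c^p$ on the pairs of its entries. A
\emph{copy in $p$} of a $q$-tuple $\bar a$ is a $p$-tuple $\bar a'$ of the same
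length such that, for all $j\ne l$,
\[
a'_j\rest n^p=a_j\rest n^p,\qquad
c^p\{a'_j,a'_l\}=c^q\{a_j,a_l\},\qquad
t(\bar a')=t(\bar a).
\]
Let $p\le q$ iff $u^p\subseteq u^q$, $n^p\le n^q$, $c^p\subseteq c^q$ and
\begin{enumerate}
\item[$\oplus$] every $q$-tuple whose colours are all $<n^p$ has a copy in $p$.
\end{enumerate}
This is transitive. Indeed, if $p\le q\le r$, an $r$-tuple with colours $<n^p$
has a copy in $q$. That copy has the same colours, so it has a copy in $p$,
which is also a copy of the original tuple.

\stage{B} \emph{$\bbQ$ is $\sigma$-linked.}
The \emph{shape} of $p$ consists of $n^p$ and the finite set of all triples
\[
\bigl(\langle a_j\rest n^p\rangle_j,\ \langle c^p\{a_j,a_l\}\rangle_{j<l},\
t(\bar a)\bigr),\qquad \bar a\text{ a $p$-tuple}.
\]
There are countably many shapes. Let $p,q$ have the same shape and let
$n=n^p=n^q$. Then every $p$-tuple has a copy in $q$, and conversely. As
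restrictions to $n$ are distinct in each condition, the copy of a pair from
$u^p\cap u^q$ is that same pair. So $c^p\cup c^q$ is a function.

Let $u^r=u^p\cup u^q$, extend $c^p\cup c^q$ to $c^r$ by giving every remaining
pair the colour $n$, and take $n^r>n$ large enough to separate the points of
$u^r$. An $r$-tuple with colours $<n$ cannot meet both $u^p\setminus u^q$ and
$u^q\setminus u^p$. So it is a $p$-tuple or a $q$-tuple, and in either case it
has copies in both $p$ and $q$. Thus $p,q\le r$.

\stage{C} \emph{The dense sets.}
For $x\in X$ and $n<\omega$ the set $\{q: x\in u^q,\ n^q\ge n\}$ is dense.
Given $p$, add $x$ to $u^p$ if it is not there, give all new pairs the colour
$n^p$, and choose $n^q>\max\{n,n^p\}$ separating the points. Every $q$-tuple
with colours $<n^p$ is then a $p$-tuple, so $\oplus$ holds.

\stage{D} \emph{The set $B$.}
Let $G$ be a filter meeting these dense sets. Then $c=\bigcup_{p\in G}c^p$ is a
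function from $[X]^2$ to $\omega$. Let $F_n$ be the closure in $\can\times\can$
of
\[
\{(x,x')\in X\times X: x\ne x',\ c\{x,x'\}<n\},
\]
and let $B$ be the union of the diagonal and all the $F_n$. The sets $F_n$ are
symmetric and increase with $n$, and $B$ is an $F_\sigma$ set including
$X\times X$.

For $y\in\can$ let $\pi_p(y)$ be the point of $u^p$ which agrees with $y$ below
$n^p$, if there is one. We have:
\begin{enumerate}
\item[$\circledast_1$] if $p\in G$, $n\le n^p$ and $(y,z)\in F_n$, then
$\pi_p(y)$ and $\pi_p(z)$ are defined and distinct, and
$c\{\pi_p(y),\pi_p(z)\}<n$.
\end{enumerate}
[Why? Take distinct $x,x'\in X$ with $c\{x,x'\}<n$ which agree with $y,z$
respectively below $n^p$. Take $q\ge p$ in $G$ with $x,x'\in u^q$. By $\oplus$
the pair $\langle x,x'\rangle$ has a copy in $p$, and this copy is
$\langle\pi_p(y),\pi_p(z)\rangle$.]

\stage{E} \emph{There is no perfect square.}
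Suppose $\cP\times\cP\subseteq B$ with $\cP$ perfect. In this stage ``open''
means nonempty and relatively open in $\cP$.
\begin{enumerate}
\item[$\circledast_2$] Every open $U$ has open subsets $V,V'$ such that
$V\times V'\subseteq F_n$ for some $n$.
\end{enumerate}
[Why? Take two disjoint open subsets of $U$. Their product misses the diagonal,
so it is covered by the closed sets $F_n$. Apply the Baire category theorem.]

Call $(p;U_0,\dots,U_{k-1})$ a \emph{box} if $p\in G$, $k\ge2$, the $U_j$ are
open, and
\begin{enumerate}[(i)]
\item $U_j\times U_l\subseteq F_{n^p}$ whenever $j\ne l$;
\item for each $j$, all points of $U_j$ agree below $n^p$.
\end{enumerate}
Given (i), we can always obtain (ii) by shrinking the $U_j$. So boxes exist, by
$\circledast_2$ and Stage C. By $\circledast_1$, in a box $\pi_p$ takes a
constant value $a_j$ on $U_j$, and these values form a $p$-tuple $\bar a$, the
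\emph{tuple of the box}.

Fix a box $(p;U_0,\dots,U_{k-1})$ whose tuple $\bar a$ has $\rho(\bar a)$ as
small as possible, and let $i=i(\bar a)$. By $\circledast_2$ and Stage C choose
open $V_i,V_k\subseteq U_i$ and $q\ge p$ in $G$ with
$V_i\times V_k\subseteq F_{n^q}$. Put $V_j=U_j$ for the other $j<k$. Then
$(q;V_0,\dots,V_k)$ satisfies (i), so after shrinking it is a box. Write its
tuple as $\bar b\conc\langle b\rangle$, where $\bar b$ has length $k$.

Each of $\bar b$ and $\bar b[i/b]$ is the image under $\pi_q$ of a point of
$U_0\times\dots\times U_{k-1}$. So by (i) for the old box, and $\circledast_1$
for $q$ and $n=n^p$, their colours are $<n^p$. By $\oplus$ each has a copy in
$p$. The $j$-th entry of that copy agrees with the points of $U_j$ below $n^p$,
so in both cases the copy is $\bar a$. Therefore
\[
t(\bar b)=t(\bar a)=t(\bar b[i/b]).
\]
Now $\boxtimes$ gives
$\rho(\bar b\conc\langle b\rangle)<\rho(\bar b)=\rho(\bar a)$, against the
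choice of the box.
\end{proof}

\begin{conclusion}\label{mainMA}
If $\MA$ holds, $\lambda<2^{\aleph_0}$ and $\lambda$ carries a descent, then
some $F_\sigma$ subset of $\can\times\can$ contains a $\lambda$-square and no
perfect square. In particular $(*)_1$ holds.
\end{conclusion}

\begin{proof}
Transfer the descent to any $X\subseteq\can$ of cardinality $\lambda$ and apply
$\MA$ to the forcing of \ref{main}. For $(*)_1$ use \ref{aleph}.
\end{proof}

\begin{remark}\label{outer}
1) Only $\MA$ for $\sigma$-linked forcings was used.

\noindent
2) Stages D and E use only that $t$ is a descent and that $G$ is a filter
meeting the dense sets of Stage C. These facts persist in generic extensions,
so $B$, reinterpreted there, still contains no perfect square.
\end{remark}

\section{The rank and the exact bound}

We recall the rank $\rk^0$ of \cite[1.1]{Sh522}, in the formulation of
\cite[\S2]{RS19}.

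\begin{definition}\label{rank}
1) Let $M$ be a model with a countable vocabulary and let $w$ be the range of a
tuple $\bar a$ from $M$. Below, $i$ ranges over the places of $\bar a$ and
$\varphi$ over the quantifier free formulas true of $\bar a$.
\begin{enumerate}[(a)]
\item $\rk(w)\ge0$ iff for all $i,\varphi$ there are uncountably many $b$ with
$M\models\varphi(\bar a[i/b])$.
\item $\rk(w)\ge\beta+1$ iff for all $i,\varphi$ there is $b\notin w$ with
$M\models\varphi(\bar a[i/b])$ and $\rk(w\cup\{b\})\ge\beta$.
\item For limit $\delta$, $\rk(w)\ge\delta$ iff $\rk(w)\ge\beta$ for all
$\beta<\delta$.
\end{enumerate}
These demands get stronger as the ordinal grows. So they define $\rk(w)$ as an
ordinal, or $\infty$, or $-1$ when (a) fails.

\noindent
2) $\NPr_{\omega_1}(\lambda)$ says that in some such model of cardinality
$\lambda$ all the ranks are bounded by one countable ordinal. Its negation is
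$\PR_{\omega_1}(\lambda)$, and $\lambda_{\omega_1}$ is the least $\lambda$
satisfying $\PR_{\omega_1}(\lambda)$.
\end{definition}

\begin{claim}\label{rankdescent}
If $\NPr_{\omega_1}(\lambda)$, then $\lambda$ carries a descent.
\end{claim}

\begin{proof}
Let $M$ be a witness, and fix an injection $j_S:S\to\omega$ for each countable
$S\subseteq M$. For a tuple $\bar a$ with range $w$ put
$\rho(\bar a)=\rk(w)+1$.

If $\rk(w)=\beta\ge0$, choose $i,\varphi$ for which \ref{rank}(1)(b) fails, and
put $i(\bar a)=i$, $d(\bar a)=\varphi$. If $b\notin w$ and
$t(\bar a[i/b])=t(\bar a)$, then $\varphi$ is true of $\bar a[i/b]$, so
$\rk(w\cup\{b\})<\beta$. This is $\boxtimes$.

If $\rk(w)=-1$, choose $i$ and a formula $\varphi$ true of $\bar a$ such that
$S=\{b:M\models\varphi(\bar a[i/b])\}$ is countable. Put $i(\bar a)=i$ and
$d(\bar a)=(\varphi,j_S(a_i))$. Since $S$ depends only on $\varphi$ and the
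entries outside place $i$, the equality $t(\bar a[i/b])=t(\bar a)$ implies
$b=a_i$. So $\boxtimes$ holds vacuously.

Each component of $t$ takes only countably many values.
\end{proof}

For $n\le m$, a \emph{section} is a map $\sigma:{}^n2\to{}^m2$ such that
$\sigma(s)$ extends $s$ for every $s$.

\begin{claim}\label{fusion}
Assume $\PR_{\omega_1}(\lambda)$ and $|X|=\lambda$. For $n<\omega$ let $f_n$ be
a function with countable range, defined on the injections from ${}^n2$ to $X$.
Then there are injections $a_n:{}^n2\to X$ such that
\[
f_n(a_m\circ\sigma)=f_n(a_n)\quad
\text{for all $n\le m$ and all sections }\sigma:{}^n2\to{}^m2 .
\]
\end{claim}

\begin{proof}
Let $M$ be the model on $X$ whose relations are the fibres of all the $f_n$.
Call a quantifier free formula, with a given list of variables, \emph{large} if
for every $\alpha<\omega_1$ it is true of some tuple whose range has rank
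$\ge\alpha$. Then:
\begin{enumerate}[(i)]
\item for some $k$, the identically true formula in $k$ variables is large;
\item if $\varphi$ is large, $x$ is one of its variables and $x'$ is new, then
the conjunction of $\varphi$ with the result of substituting $x'$ for $x$ is
large;
\item if $\varphi$ is large and its variables include $x_s$ for $s\in{}^n2$,
then for some $v$ its conjunction with ``$f_n(\langle x_s\rangle_s)=v$'' is
large.
\end{enumerate}
[Why? Clause (ii) is \ref{rank}(1)(b). The other two follow from the regularity
of $\omega_1$, using $\PR_{\omega_1}(\lambda)$ for (i).]

Name the variables in (i) $x_{\langle\rangle},\bar y$. We choose large formulas
$\varphi_n(\langle x_s:s\in{}^n2\rangle,\bar y)$, each specifying the value of
$f_n$ on its $x$-variables. Get $\varphi_0$ from (i) and (iii). To get
$\varphi_{n+1}$ from $\varphi_n$, apply (ii) to each $x_s$ in turn, rename its
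two versions $x_{s\conc0}$ and $x_{s\conc1}$, and then apply (iii). By
induction on $m\ge n$, the formula $\varphi_m$ implies
$\varphi_n(\langle x_{\sigma(s)}\rangle_s,\bar y)$ for every section
$\sigma:{}^n2\to{}^m2$. Let $a_n$ be the $x$-part of any tuple satisfying
$\varphi_n$.
\end{proof}

\begin{claim}\label{perfect}
If $\PR_{\omega_1}(\lambda)$, then every analytic $B\subseteq\can\times\can$
containing a $\lambda$-square contains a perfect square.
\end{claim}

\begin{proof}
Let $X\times X\subseteq B$ with $|X|=\lambda$, and let $B$ be the projection of
a closed $C\subseteq\can\times\can\times{}^\omega\omega$. For $x,y\in X$ choose
$g(x,y)$ with $(x,y,g(x,y))\in C$. For an injection $a:{}^n2\to X$, let
$f_n(a)$ record the least $\ell\ge n$ for which the $a(s)\rest\ell$ are
distinct, together with $a(s)\rest\ell$ and $g(a(s),a(s'))\rest\ell$ for all
$s,s'\in{}^n2$. Take the $a_n$ from \ref{fusion}, and let $\ell_n$ be the
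$\ell$ belonging to $a_n$.

For $\eta\in\can$ and $n\le m$, some section sends $\eta\rest n$ to
$\eta\rest m$, so $a_m(\eta\rest m)$ and $a_n(\eta\rest n)$ agree below
$\ell_n$. Hence $h(\eta)=\lim_m a_m(\eta\rest m)$ exists and agrees with
$a_n(\eta\rest n)$ below $\ell_n$. So $h$ is continuous and one-to-one, and its
range is perfect.

Let $\eta,\nu\in\can$, possibly equal. For all large $n$ and all $m\ge n$, a
single section sends $\eta\rest n$ to $\eta\rest m$ and $\nu\rest n$ to
$\nu\rest m$. So the sequence $g(a_m(\eta\rest m),a_m(\nu\rest m))$ converges
as well. As $C$ is closed, $(h(\eta),h(\nu))\in B$.
\end{proof}

\begin{theorem}\label{exact}
Assume $\MA$, and that $\lambda<2^{\aleph_0}$ or
$\lambda_{\omega_1}\le2^{\aleph_0}$. The following are equivalent:
\begin{enumerate}[(a)]
\item $\lambda<\lambda_{\omega_1}$;
\item some $F_\sigma$ set contains a $\lambda$-square and no perfect square;
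\item some analytic set contains a $\lambda$-square and no perfect square.
\end{enumerate}
\end{theorem}

\begin{proof}
If (a) holds, then $\NPr_{\omega_1}(\lambda)$ and $\lambda<2^{\aleph_0}$, so
(b) follows from \ref{rankdescent} and \ref{mainMA}. Clearly (b) implies (c).
If (a) fails, every $\lambda$-square contains a $\lambda_{\omega_1}$-square, so
(c) fails by \ref{perfect}.
\end{proof}

\begin{theorem}\label{ccc}
Assume $\NPr_{\omega_1}(\lambda)$ and $\lambda\le\mu=\mu^{\aleph_0}$, and let
$\lambda_1=\lambda^{\aleph_0}$. Some c.c.c.\ forcing $\bbP$ of cardinality
$\mu$ forces that $2^{\aleph_0}=\mu$ and that there is an $F_\sigma$ set $B$
such that:
\begin{enumerate}[(a)]
\item $B$ contains a $\lambda$-square;
\item $B$ contains no $\lambda_1^+$-square;
\item $B$ contains no perfect square.
\end{enumerate}
\end{theorem}

\begin{proof}
By \ref{rankdescent} fix a descent on $\lambda$. Force with $\bbC_\lambda$,
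transfer the descent to the set $X$ of the $\lambda$ Cohen reals, and force
with the $\bbQ$ of \ref{main}. Call the resulting universe $\mathbf W$, and
finally force with $\bbC_\mu$. Conditions of $\bbQ$ are coded by finite
sequences from $\lambda$, so the first two steps form a c.c.c.\ forcing with a
dense subset of size $\lambda$. Thus $2^{\aleph_0}\le\lambda_1$ in $\mathbf W$.
The whole iteration has a dense subset $\bbP$ of size $\mu$, is c.c.c., and
forces $2^{\aleph_0}=\mu$. Clauses (a) and (c) hold by \ref{main} and
\ref{outer}(2).

For (b), work in $\mathbf W$ and put $\kappa=(2^{\aleph_0})^+\le\lambda_1^+$.
If (b) fails, then by homogeneity $\bbC_\mu$ forces that some distinct reals
$\dot x_\alpha$ ($\alpha<\kappa$) span a square inside $B$. Let $\dot r$ name
the generic function from $\mu$ to $2$. There are Borel maps
$g_\alpha:\can\to\can$ and injections $e_\alpha:\omega\to\mu$ such that
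$\dot x_\alpha=g_\alpha(\dot r\circ e_\alpha)$ is forced. By the
$\Delta$-system lemma we may assume that the ranges of the $e_\alpha$ form a
$\Delta$-system with root $R$. There are only $2^{\aleph_0}$ possibilities for
$(g_\alpha,e_\alpha^{-1}\rest R)$, so two indices $\alpha\ne\beta$ give the
same one. Put $g=g_\alpha$, $I=e_\alpha^{-1}[R]$ and $J=\omega\setminus I$.

The triple
$(\dot r\circ e_\alpha\rest I,\ \dot r\circ e_\alpha\rest J,\
\dot r\circ e_\beta\rest J)$ is a Cohen generic point of
${}^I2\times{}^J2\times{}^J2$. It is forced to lie in the Borel set
\[
E=\{(x,y,y'): g(x\cup y)\ne g(x\cup y')\text{ and }
(g(x\cup y),g(x\cup y'))\in B\},
\]
so $E$ is comeagre. By the Kuratowski--Ulam theorem \cite[8.41]{Ke95}, the set
$E_x=\{(y,y'):(x,y,y')\in E\}$ is comeagre for some $x$. It misses the
diagonal, so $J$ is infinite. By Mycielski's theorem \cite[19.1]{Ke95} there is
a perfect $D\subseteq{}^J2$ all of whose pairs of distinct points lie in $E_x$.
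Then $\{g(x\cup y):y\in D\}$ is uncountable and analytic, so it includes a
perfect set $\cP$ \cite[29.1]{Ke95}. Since $B$ includes the diagonal,
$\cP\times\cP\subseteq B$ in $\mathbf W$, contrary to \ref{main}.
\end{proof}

\section{The model theoretic condition}

Shelah's third equivalent condition \cite[2.1]{Sh522} concerns models of size
continuum; see Baldwin and Laskowski \cite{BL19} for a general treatment of
such constructions. By \ref{perfect}, \ref{rankdescent} and \ref{mainMA}, when
$\MA$ holds and $\lambda<2^{\aleph_0}$, each clause below is also equivalent to
``every Borel set with a $\lambda$-square has a perfect square''.

\begin{claim}\label{models}
The following are equivalent.
\begin{enumerate}[(a)]
\item $\PR_{\omega_1}(\lambda)$.
\item Suppose that $\psi\in L_{\omega_1,\omega}$ has a model $M$ with
$|R^M|\ge\lambda$, where $R$ is a unary predicate. Then $\psi$ has a model $N$,
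in a countable vocabulary with Skolem functions, generated by distinct elements
$b_\eta\in R^N$ $(\eta\in\can)$ with this property: for each first order
$\varphi(x_0,\dots,x_{k-1})$ and all large $n$, if
$\eta_0\rest n,\dots,\eta_{k-1}\rest n$ are distinct, then they determine the
truth value of $\varphi(b_{\eta_0},\dots,b_{\eta_{k-1}})$ in $N$.
\item $\lambda$ carries no descent.
\end{enumerate}
\end{claim}

\begin{proof}
\underline{(a)$\Rightarrow$(b)}: We write formulas using $\neg$, $\bigvee$ and
$\exists$. After Skolemizing (see \cite{Ke71}), we may assume that $M$ has a
countable vocabulary and has Skolem functions for a countable fragment
$\{\theta_j:j<\omega\}$ containing $\psi$. The fragment contains all first
order formulas and is closed under subformulas and substitution of terms.

Fix $X\subseteq R^M$ of size $\lambda$. For an injection $a:{}^n2\to X$, let
$f_n(a)$ record the following for each $j\le n$ and each assignment of members
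of ${}^n2$ to the free variables of $\theta_j$: the truth value of $\theta_j$
at the corresponding values of $a$, and, if it is a true disjunction, its first
true disjunct. Take the $a_n$ from \ref{fusion}. Let $b_\eta$ be the class of
$\langle a_n(\eta\rest n):n<\omega\rangle$ in the reduced power of $M$ modulo
finite sets, and let $N$ be the submodel generated by the $b_\eta$.

Let $\theta$ be in the fragment and let $\bar z$ be a finite sequence from $N$.
Write $\bar z$ as terms in finitely many $b_\eta$. Then \ref{fusion} shows that
the truth value of $\theta(\bar z(n))$ in $M$ is eventually constant, as is the
first true disjunct when there is one. By induction on $\theta$, using these
two facts for $\neg$ and $\bigvee$ and the Skolem functions for $\exists$, we
get that $N\models\theta(\bar z)$ iff $M\models\theta(\bar z(n))$ for all large
$n$. So $N\models\psi$, the Skolem axioms hold in $N$, and the $b_\eta$ are
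distinct members of $R^N$. Finally, if $\varphi=\theta_j$, $n\ge j$ and the
$\eta_l\rest n$ are distinct, then $\varphi$ holds of the $b_{\eta_l}$ in $N$
iff it holds of the $a_n(\eta_l\rest n)$ in $M$.

\smallskip\noindent
\underline{(b)$\Rightarrow$(c)}: Suppose that $t$ is a descent on $\lambda$.
Let $M$ have universe $R^M=\lambda$, with a predicate for each nonempty set of
the form $\{\bar a\in{}^k\lambda:t(\bar a)=v\}$. Let $\psi$ say that every
tuple satisfies exactly one of these predicates and that the resulting
labelling obeys $\boxtimes$. In the model $N$ given by (b), choose a tuple
$\bar b=\langle b_{\eta_0},\dots,b_{\eta_{k-1}}\rangle$ with $\rho(\bar b)$
minimal among tuples of generators, and let $i=i(\bar b)$. If $\nu\ne\eta_i$ is
close enough to $\eta_i$, then $\bar b[i/b_\nu]$ has the same label as
$\bar b$. Now $\boxtimes$ contradicts minimality.

\smallskip\noindent
\underline{(c)$\Rightarrow$(a)}: This is \ref{rankdescent}.
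\end{proof}

\begin{conclusion}
A cardinal $\lambda$ carries a descent iff $\NPr_{\omega_1}(\lambda)$. In
particular, by \ref{aleph}, $\lambda_{\omega_1}\ge\aleph_{\omega_1}$.
\end{conclusion}

\end{document}
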